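\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bG}{\overline{\Gamma}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title[Wild isolated quotient singularities]{Fundamental groups of isolated quotient \\
singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let a finite group $G$ act, possibly wildly and nonlinearly, on the ring
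$S=k[[x_1,\dots,x_n]]$, where $k$ is algebraically closed of characteristic
$p>0$. We determine all the local fundamental groups of isolated singularities
$S^G$. A finite group occurs in dimension $n\geq 2$ if and only if it has an
$n$-dimensional representation over $k$ in which no nontrivial element of order
prime to $p$ has eigenvalue $1$. We also determine all the groups that act
freely on the punctured spectrum of $S$, together with their tangent
representations: the only further condition is that no element of order $p$ has
a Jordan block of size $p$. Both classes of groups are listed. This extends the
Zassenhaus-Vincent-Wolf classification of groups to the wild case, in every
dimension and every characteristic.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$, let
$S=k[[x_1,\dots,x_n]]$, $n\geq 2$, with maximal ideal $\m$, and let $G$ be a
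finite group of $k$-automorphisms of $S$. The rings $S^G$ are the complete local
models for quotients of smooth varieties by finite groups. We call $S^G$ an
\emph{isolated quotient singularity} if its punctured spectrum is regular. The
ring $S^G$ itself is allowed to be regular, and for $n=2$ the condition is
automatic. The \'etale fundamental group of the punctured spectrum is the
\emph{local fundamental group} of $S^G$. We say that the action is \emph{free} if
it is free on $\spec S\setminus\{\m\}$; then $S^G$ is an isolated singularity
with local fundamental group $G$. The $kG$-module $V=(\m/\m^2)^*$ is the
\emph{tangent representation} of the action.

If $p\nmid|G|$, the action is linearizable, and the Chevalley-Shephard-Todd
Theorem reduces the study of isolated quotient singularities to free linear
actions. The groups and representations that arise were found by Zassenhaus,
Vincent, and Wolf in their solution of the spherical space form problem, see
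\cite{Wolf}, \cite{St}. The same problem for groups of order divisible by $p$ was
raised by D.~A. Stepanov (\cite{St}, Problem~2.1, and \cite{St3}). For
\emph{linear} actions he showed that nothing new appears if a conjecture of
G.~Kemper and G.~Malle holds, and he proved the conjecture for $n=3$, $p>2$
\cite{St3}. V.~Shchigolev and Stepanov \cite{SS} settled the case $n=3$, $p=2$,
A.~Braun \cite{Braun} the subgroups of $SL(V)$, and Y.~Chen \cite{Chen} has now
proved the conjecture in general. Thus every isolated linear quotient singularity
is tame. Quotients by linearly reductive group schemes \cite{LMM}, and normal
singularities with a regular cover of degree prime to $p$ \cite{Liu}, also reduce
to classical lists.

All the wild examples therefore come from \emph{nonlinear} actions, about which
much less is known. A $p$-by-cyclic group acts on $k[[x]]$, and hence acts freely
on $S$ by the diagonal action. M.~Artin classified the free actions of $\Z/2$ in
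dimension $2$ and characteristic $2$ \cite{Artin75}, and computed the local
fundamental groups of rational double points \cite{Artin77} (see also
\cite{LMM2}). D.~Lorenzini and S.~Schr\"oer constructed and studied a class of
free actions of $\Z/p$ in all dimensions \cite{LS}. To our knowledge the list of
possible groups was not known even for $n=2$. The purpose of this paper is to
find it for all $n$ and $p$.

An element or a group is a $p'$-element or a $p'$-group if its order is prime to
$p$. A nonzero finite dimensional $k\Gamma$-module is called \emph{semiregular}
if no nontrivial $p'$-element of $\Gamma$ fixes a nonzero vector. These are the
$p'$-semiregular modules of \cite{FLT}; they need not be faithful. Our main
result is the following.

\begin{theorem}\label{T:main}
Let $n\geq 2$. A finite group $\Gamma$ is the local fundamental group of an
$n$-dimensional isolated quotient singularity over $k$ if and only if $\Gamma$
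has a semiregular module of dimension $n$.
\end{theorem}

So the classical condition survives for the elements of order prime to $p$, and
there is no other obstruction. For free actions there is exactly one more. If $g$
has order $\ell$, put $N_g=1+g+\dots+g^{\ell-1}$.

\begin{theorem}\label{T:free}
Let $G$ be a finite group and $V$ a $kG$-module of dimension $n\geq 2$. The
following statements are equivalent:
\begin{enumerate}
\item $V$ is the tangent representation of a free action of $G$ on $S$;
\item $N_gV=0$ for every $g\in G$ of prime order; that is, $V$ is semiregular and
no element of order $p$ has a Jordan block of size $p$ on $V$.
\end{enumerate}
If they hold, then the free actions with tangent representation $V$ give a single
singularity $S^G$ up to isomorphism when $p\nmid|G|$, and infinitely many when
$p$ divides $|G|$.
\end{theorem}

These criteria lead to an explicit list. We write $O_p(\Gamma)$ for the largest
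normal $p$-subgroup of $\Gamma$, and $\bG=\Gamma/O_p(\Gamma)$.

\begin{theorem}\label{T:list}
Let $\Gamma$ be a finite group.

\emph{(1)} $\Gamma$ is the local fundamental group of an isolated quotient
singularity over $k$ if and only if all elements of $\bG$ of prime order
different from $p$ lie in a normal subgroup $C\times L$, where $C$ is cyclic of
order prime to $p|L|$ and $L$ is one of the following groups:
\begin{enumerate}
\item[(a)] the trivial group;
\item[(b)] $SL(2,3)$, $SL(2,5)$, or $SL(2,p^a)$, where $p$ is odd;
\item[(c)] $SL(2,2^a)$ with $a\geq 2$, the Suzuki group $Sz(2^a)$ with $a\geq 3$
odd, or $Sz(2^a)\times SL(2,2^b)$ with $a,b\geq 3$ odd and coprime, where $p=2$;
\item[(d)] $SL(2,r)$, where $p=3$ and $r$ is $7$, $17$, or a prime $2^a3^b+1>5$
such that $a\geq 2$ and $(r+1)/2$ is prime.
\end{enumerate}

\emph{(2)} $\Gamma$ acts freely on $S$ for some $n$ if and only if, in addition,
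$C\times L$ can be chosen so that the images of all elements of order $p$ of
$\Gamma$ lie in $L$, and are trivial in cases \emph{(c)} and \emph{(d)}.
\end{theorem}

For surfaces and in odd dimensions the answer is shorter.

\begin{corollary}\label{C:dim2}
A finite group $\Gamma$ is the local fundamental group of a quotient surface
singularity over $k$ if and only if $\bG$ is either a $p'$-subgroup of $GL(2,k)$
without pseudoreflections, or a product $C\times B$, where $C$ is cyclic of order
prime to $|B|$ and $B$ is one of the following groups, $q$ being a power of $p$:
\begin{itemize}
\item $SL(2,q)$, or its extension of degree $2$ in $SL(2,k)$ if $q$ is odd;
\item $SL(2,5)$, if $p=3$;
\item a dihedral group of order $2m$ with $m\geq 3$ odd, if $p=2$.
\end{itemize}
If $p$ is odd, all these groups $\Gamma$ act freely on $k[[x,y]]$. If $p=2$, such
a group does so if and only if all its involutions lie in $O_2(\Gamma)$.
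\end{corollary}

\begin{corollary}\label{C:odd}
Let $n\geq 3$ be odd. A finite group $\Gamma$ is the local fundamental group of
an $n$-dimensional isolated quotient singularity if and only if $\bG$ has a
cyclic normal $p'$-subgroup of index dividing $n$ that contains all elements of
prime order different from $p$. Such a group acts freely in dimension $n$ if and
only if all its elements of order $p$ lie in $O_p(\Gamma)$.
\end{corollary}

For example, $Sz(8)$ in characteristic $2$ and dimension $4$, and the nonabelian
group of order $21$ in characteristic $3$ and dimension $3$, are local
fundamental groups of isolated quotient singularities, but neither acts freely on
any smooth germ. Hence the reduction to free actions, valid in the linear case,
fails for nonlinear actions already at the level of groups. We do not classify
the singularities themselves up to isomorphism: by Theorem~\ref{T:free}, in the
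wild case the group and the representation no longer determine them.

The singularities are constructed as quotients of general invariant complete
intersections. The idea goes back to the Godeaux-Serre construction
\cite{Serre}, but here the complete intersection has to pass through the fixed
point, and its equations have to form a nontrivial module. The dimension count
then rests on an inequality in group cohomology (Lemma~\ref{L:cohom}).
Theorem~\ref{T:free} and the existence part of Theorem~\ref{T:main} use no
classification results. The other half of Theorem~\ref{T:main} uses the list of
Kemper and Malle \cite{KM}, and Theorem~\ref{T:list} uses the classification of
perfect semiregular groups by P.~Fleischmann, W.~Lempken, and P.~H. Tiep
\cite{FLT}.

Section~\ref{S:prelim} contains four general lemmas. Theorem~\ref{T:free} is
proved in Section~\ref{S:free}. In Section~\ref{S:refl} we show that the
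condition of Theorem~\ref{T:main} is necessary, and in Section~\ref{S:proof} that
it is sufficient. Section~\ref{S:list} is about finite groups and gives
Theorem~\ref{T:list} and the two corollaries.

\section{Preliminaries}\label{S:prelim}

For an automorphism $g$ of $S$, let $I_g$ be the ideal generated by all $gs-s$,
$s\in S$. The \emph{inertia group} of a prime $\p\subset S$ is
$G_\p=\{g\in G: I_g\subseteq\p\}$. The action is free if and only if $I_g$ is
$\m$-primary for all $g\neq 1$. The first two lemmas are standard; compare
\cite{KW}.

\begin{lemma}\label{L:pi1}
Let $H$ be the subgroup of $G$ generated by the inertia groups of all nonmaximal
primes of $S$. Then the local fundamental group of $S^G$ is $G/H$. If $S^G$ is an
isolated singularity, then $H$ is generated by elements $h$ such that
$\rk(h-1)\leq 1$ on the tangent representation.
\end{lemma}
\begin{proof}
For a subgroup $A\subseteq G$ let $U_A$ be the punctured spectrum of $S^A$. By
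the purity theorem (\cite{SGA2}, X, 3.4), $U_1$ is simply connected. Hence every
connected finite \'etale cover of $U_G$ is dominated by $U_1$ and has the form
$U_A$. The map $U_A\to U_G$ is \'etale at the image of $\p$ if and only if
$G_\p\subseteq A$ (\cite{Raynaud}, Chapter~X). So $U_H$ is the universal cover.

Let $H'$ be generated by the inertia groups of the primes of height $1$. Then
$U_{H'}\to U_G$ is \'etale in codimension $1$. If $U_G$ is regular, this map is
\'etale by purity, and $H'=H$. Finally, a prime of height $1$ is principal, and
$I_h\subseteq fS$ implies that $(h-1)(\m/\m^2)$ is spanned by a multiple of the
class of $f$.
\end{proof}

\begin{lemma}\label{L:norm}
Let $g$ be a $k$-automorphism of $k[[x_1,\dots,x_n]]$, $n\geq 1$, with
$g^\ell=1$. If $1+g+\dots+g^{\ell-1}$ is nonzero on the tangent space, then $I_g$
lies in a nonmaximal prime. In particular this is so if $g$ is a $p'$-element
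with eigenvalue $1$ on the tangent space.
\end{lemma}
\begin{proof}
There is $x\in\m$ such that $y_1=x+gx+\dots+g^{\ell-1}x$ is not in $\m^2$.
Complete $y_1$ to a regular system of parameters $y_1,\dots,y_n$. Since
$gy_1=y_1$, the ideal $I_g$ is generated by the $n-1$ elements $gy_i-y_i$,
$i\geq 2$. Now apply Krull's height theorem.
\end{proof}

\begin{lemma}\label{L:cohom}
Let $P$ be a finite $p$-group and $V$ a finite dimensional $kP$-module. If
$N_zV=0$ for some $z\in P$ of order $p$, then $\dim H^1(P,V)\geq\dim V^P$.
\end{lemma}
\begin{proof}
The minimal injective resolution of $V$ begins with
$$0\to V\to (kP)^{b_0}\xrightarrow{\ d\ }(kP)^{b_1},\qquad b_i=\dim H^i(P,V).$$
Regard $d$ as a map of free modules over $k\langle z\rangle=k[t]/(t^p)$, $t=z-1$.
It has a Smith normal form. If $b_1<b_0$, the source has larger rank than the
target, so the normal form has a zero column and $V=\ker d$ contains a copy of
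$k[t]/(t^p)$. But $N_z=t^{p-1}$ is nonzero on this copy.
\end{proof}

The next lemma is a Bertini theorem for equivariant maps. Points of varieties are
closed points.

\begin{lemma}\label{L:slice}
Let a finite group $G$ act by polynomial automorphisms on a vector space $E$,
fixing the origin $o$. Let $W$ be a $kG$-module and $F_0\colon E\to W$ a
surjective linear map that is $G$-equivariant. Let $Z\subseteq E$ be a
constructible set. Suppose that for every subgroup $A\subseteq G$ the set $Z_A$
of points of $Z\setminus\{o\}$ with stabilizer equal to $A$ satisfies
$$\dim Z_A\leq\dim W^A.$$
Then for every $m\geq 2$ there is an equivariant morphism $F\colon E\to W$,
congruent to $F_0$ modulo $\m_o^m$, with the following property. The point $o$
has a smooth irreducible $G$-stable affine open neighborhood $X$ in the scheme
$F^{-1}(0)$ such that $T_oX=\ker F_0$ and $X\cap Z\subseteq\{o\}$.
\end{lemma}
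\begin{proof}
Let $\mathcal{H}=(\m_o^m\otimes W)^G$ be the space of equivariant morphisms
$E\to W$ that vanish to order $m$ at $o$. We claim that for $e\neq o$ the
evaluation $\mathcal{H}\to W^{G_e}$ at $e$ is surjective. Choose
$\varphi\in\m_o^m$ equal to $1$ at $e$ and to $0$ at the other points of the
orbit $Ge$. Replacing $\varphi$ by the product of its $G_e$-translates, we may
assume that it is $G_e$-invariant. For $w\in W^{G_e}$, the element
$\sum_{g\in G/G_e}g\varphi\otimes gw$ of $\mathcal{H}$ takes the value $w$ at
$e$, as required.

The $k[E]^G$-module $\mathcal{H}$ is finitely generated. If $\mathcal{H}_0$ is
the $k$-span of a finite set of generators, then $\mathcal{H}_0\to W^{G_e}$ is
still surjective for all $e\neq o$. Since $F_0(e)\in W^{G_e}$, the set
$$\{(e,h)\in Z_A\times\mathcal{H}_0: F_0(e)+h(e)=0\}$$
has fibers of codimension $\dim W^A$ over $Z_A$. Its dimension is therefore at
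most $\dim\mathcal{H}_0$. So for general $h\in\mathcal{H}_0$ the morphism
$F=F_0+h$ has only finitely many zeros on each $Z_A$. Its differential at $o$ is
$F_0$, so $F^{-1}(0)$ is smooth at $o$ with tangent space $\ker F_0$. Take a
small enough affine neighborhood of $o$ and intersect its $G$-translates.
\end{proof}

\section{Free actions}\label{S:free}

In this section we prove Theorem~\ref{T:free}. The implication
$(1)\Rightarrow(2)$ is Lemma~\ref{L:norm}. Assume (2). Embed $V$ in a free
$kG$-module $E$ of finite rank, and let $F_0\colon E\to W=E/V$ be the projection.
For a subgroup $A\neq 1$ we have $H^1(A,E)=0$, and hence an exact sequence
$$0\to V^A\to E^A\to W^A\to H^1(A,V)\to 0.$$
If $A$ is not a $p$-group, then $V^A=0$. If $A$ is a $p$-group, then
$\dim V^A\leq\dim H^1(A,V)$ by Lemma~\ref{L:cohom}. In both cases
$\dim E^A\leq\dim W^A$. So Lemma~\ref{L:slice} applies to the set $Z$ of points
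with nontrivial stabilizer. It gives a smooth $G$-variety $X$ with $T_oX=V$ such
that $G$ acts freely on $X\setminus\{o\}$. The action on
$S=\widehat{\mathcal{O}}_{X,o}$ is the one required in (1).

If $p\nmid|G|$, every action is isomorphic to its tangent representation
(\cite{St}, Lemma~2.3), and $S^G$ is determined by $V$. Suppose that $g\in G$ has
order $p$. Since $F\equiv F_0\pmod{\m_o^m}$, the ring $S/\m^m$ is equivariantly
isomorphic to the corresponding truncation of $k[V]$. As $V^g\neq 0$, the length
of $S/I_g$ is at least $m$. On the other hand, by Lemma~\ref{L:pi1} the ring $S$
with its group of automorphisms $G$ is recovered from $S^G$ by passing to the
universal cover of the punctured spectrum. Thus the largest of the lengths of
$S/I_g$, $g\neq 1$, is an invariant of $S^G$. It takes arbitrarily large values,
and Theorem~\ref{T:free} follows.

\begin{example}
Let $p$ be odd, $q=p^a$, and $G=SL(2,q)$. The linear action of $G$ on $k^2$ is
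generated by transvections and has a smooth quotient. Nevertheless it satisfies
condition (2), so it can be perturbed, by terms of arbitrarily high order, to a
free action on $k[[x,y]]$. For $p=2$ this is impossible, because condition (2)
forces every involution to act trivially on the tangent space.
\end{example}

\section{Reflection subgroups and local fundamental groups}\label{S:refl}

Let $S^G$ be an isolated singularity with tangent representation $V$ and local
fundamental group $\Gamma=G/H$, where $H$ is as in Lemma~\ref{L:pi1}. If $g\in G$
has eigenvalue $1$ on $V$, then so does its $p'$-part, which lies in $H$ by
Lemma~\ref{L:norm}. The necessity in Theorem~\ref{T:main} is therefore a
consequence of the following statement about linear groups.

\begin{proposition}\label{P:refl}
Let $G$ be a finite group, $V\neq 0$ a finite dimensional $kG$-module, and $H$ a
normal subgroup generated by elements $h$ with $\rk(h-1)\leq 1$ on $V$. Suppose
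that
\begin{equation}\label{E:star}
\text{if $g\in G$ has eigenvalue $1$ on $V$, then $gH$ is a $p$-element of $G/H$.}
\end{equation}
Then $\Gamma=G/H$ has a semiregular module of dimension $\dim V$.
\end{proposition}

If $V/H$ is smooth, its tangent space is such a module. In the present setting
$V/H$ may well be singular, since the hypothesis on $S^G$ does not pass to the
linear action. We use the following result of Kemper and Malle \cite{KM}; the
list is quoted from \cite{Broer}, Section~2.

\begin{theorem}[Kemper, Malle]\label{T:KM}
Let $H\subset GL(V)$ be a finite irreducible group generated by
pseudoreflections, $d=\dim V$. If $k[V]^H$ is not polynomial, then $d\geq 3$ and
$H$ is of one of the following types:
\begin{enumerate}
\item a unitary, symplectic, or orthogonal group containing $SU(d,q)$, $Sp(d,q)$,
or $\Omega^{(\pm)}(d,q)$ on its natural module, $q$ being a power of $p$;
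\item the symmetric group $S_{d+2}$, where $p$ divides $d+2$, on the nontrivial
composition factor of the permutation module;
\item the reduction of one of the complex reflection groups $G_{30}$, $G_{31}$,
$G_{36}$, $G_{37}$ modulo $3$, or of $G_{32}$, $G_{37}$ modulo $5$;
\item the reduction $3\cdot U_4(3)\cdot 2\subset GU(6,2)$ of $G_{34}$ modulo $2$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L:lines}
For each group $H$ in Theorem~\ref{T:KM} there is an $H$-orbit of lines in $V$
that is stable under the normalizer of $H$ in $GL(V)$.
\end{lemma}
\begin{proof}
In case (1) the fixed space of a Sylow $p$-subgroup of $H$ is a line, namely the
highest weight line of the natural module. These lines form the required orbit by
Sylow's theorem.

In case (2) with $d+2\neq 6$, all automorphisms of $H$ are inner. By Schur's lemma
the normalizer is $k^*H$, and any orbit will do. If $d+2=6$, then $H$ is
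$Sp(4,2)$ or contains $\Omega^-(4,3)\simeq A_6$, and we are in case (1).

In case (3) the complex group is transitive on its mirrors, and its reflections
have order prime to $p$. A diagonalizable pseudoreflection $s\in H$ is the
reduction of a $p'$-element, which is a complex reflection because reduction is
injective on roots of unity of order prime to $p$. So the lines $(s-1)V$, for all
diagonalizable pseudoreflections $s\in H$, form one orbit.

In case (4) the reflections of $G_{34}$ reduce to a conjugacy class of
transvections that generates $H$. Any transvection of $H$ is noncentral, so it
fails to commute with a member of this class. Two noncommuting transvections of
$GU(6,2)$ generate $S_3$ and are conjugate in it. Hence the lines $(s-1)V$, for
all transvections $s\in H$, form one orbit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:refl}]
The hypotheses pass to the composition factors of $V$, and a direct sum of
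semiregular modules is semiregular. So let $V$ be irreducible. If $H$ acts
trivially, then $V$ itself is a semiregular $\Gamma$-module. Otherwise, by
Clifford's theorem, $V=U_1\oplus\dots\oplus U_r$ with nontrivial irreducible
$H$-modules $U_j$. Each of the given generators of $H$ acts nontrivially on at
most one summand. It follows that the $U_j$ are pairwise nonisomorphic, that $G$
permutes them transitively, and that the image of $H$ in $GL(V)$ is the direct
product of its images in the groups $GL(U_j)$.

We claim that an element $\gamma=gH$ of prime order $\ell\neq p$ preserves every
$U_j$. Suppose that it moves $U_1$. Choose $h\in H$ acting as $g^{-\ell}$ on
$U_1$ and trivially on the other summands. Then $(gh)^\ell$ is the identity on
$U_1$, and for $0\neq u\in U_1$ the vector $\sum_{i=0}^{\ell-1}(gh)^iu$ is
nonzero and fixed by $gh$. This contradicts \eqref{E:star}.

Let $G_1$ be the stabilizer of $U_1$. By the claim, every element of $\Gamma$ of
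prime order different from $p$ lies in all conjugates of $G_1/H$. Hence a
semiregular $G_1/H$-module of dimension $\dim U_1$ induces a semiregular
$\Gamma$-module of dimension $\dim V$. Replacing $(G,V)$ by $(G_1,U_1)$, we may
assume that $H$ is irreducible on $V$.

Suppose first that $V/H$ is an affine space, and let $T$ be its tangent space at
the image of $0$. If a nontrivial $p'$-element $\gamma=gH$ had eigenvalue $1$ on
$T$, its fixed locus in $V/H$ would have positive dimension by
Lemma~\ref{L:norm}. Then $gv=hv$ for some $v\neq 0$ and $h\in H$, and $h^{-1}g$
would violate \eqref{E:star}. So $T$ is semiregular.

Otherwise, by Lemma~\ref{L:lines}, there is a line whose stabilizer $G'$
satisfies $G=HG'$. The kernel of the action of $G'$ on this line has cyclic
$p'$-quotient, and by \eqref{E:star} its image in $\Gamma$ is a $p$-group. Thus
$\bG$ is a cyclic $p'$-group, and the sum of $\dim V$ copies of a faithful
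character of $\bG$ is semiregular.
\end{proof}

\begin{remark}
Quotients by finite group schemes give no further groups. If
$\mathcal{G}=\mathcal{G}^\circ\rtimes G$ acts on $S$, then
$S^{\mathcal{G}}\subseteq S^G$ is finite and purely inseparable, so corresponding
open subsets of the two spectra have the same \'etale covers. In
Lemma~\ref{L:pi1}, regularity of $U_G$ served only to extend \'etale covers across
codimension $2$. For this it is enough that the punctured spectrum of
$S^{\mathcal{G}}$ be regular.
\end{remark}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

It remains to prove sufficiency. Let $V$ be a semiregular $k\Gamma$-module of
dimension $n\geq 2$. If $p\nmid|\Gamma|$, the linear action will do, so we assume
that $p$ divides $|\Gamma|$.

The difficulty is that $V$ may violate condition (2) of Theorem~\ref{T:free}. We
pass to an extension $G$ of $\Gamma$ by an elementary abelian $p$-group $K$, so
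that the offending elements acquire larger order. The generators of $K$ are made
to fix divisors, which removes $K$ from the fundamental group. We must also keep
the quotient smooth along these divisors. For this the generators will act
locally by $t\mapsto t+f$, with invariant $t^p-f^{p-1}t$, as in \cite{Artin75}
and \cite{LS}.

\begin{lemma}\label{L:block}
Let $D\neq 1$ be a $p$-subgroup of $\Gamma$. There are a central extension
$\widehat{D}$ of $D$ by a group $\langle z\rangle$ of order $p$, a finite
dimensional $kD$-module $M$, and a $1$-cocycle
$b\colon\widehat{D}\to\Hom(M,V)$ such that
\begin{enumerate}
\item no proper subgroup of $\widehat{D}$ maps onto $D$;
\item $b_z\colon M\to V$ is a surjective homomorphism of $kD$-modules;
\item the linear map $\beta\colon M^D\to H^1(\widehat{D},V)$ sending $w$ to the
class of $g\mapsto b_g(w)$ has rank at least $\dim V^D$.
\end{enumerate}
\end{lemma}
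\begin{proof}
Since $H^2(D,\Fp)\neq 0$, there is a nonsplit central extension $\widehat{D}$,
and it satisfies (1). View $V$ as a $\widehat{D}$-module, embed it in a free
$k\widehat{D}$-module $Q$, and put $M=(Q/V)^{\langle z\rangle}$. Choose a linear
lifting $s\colon M\to Q$ and let $b_g=gsg^{-1}-s$. As $z$ is trivial on $V$ and
on $M$, the map $b_z$ is the one induced by $z-1$. It is equivariant because $z$
is central, and surjective because $V\subseteq Q^{\langle z\rangle}\subseteq
(z-1)Q$. Finally, $M^D=(Q/V)^{\widehat{D}}$ and $\beta$ is the connecting
homomorphism, which is surjective. Since $N_zV=pV=0$, Lemma~\ref{L:cohom} gives
(3).
\end{proof}

We use $n$ copies of these data for each $D$. Let $a$ run over the pairs $(D,j)$,
where $D\neq 1$ is a $p$-subgroup of $\Gamma$ and $1\leq j\leq n$, and write
$D_a$, $M_a$, $b^a$ for the corresponding objects. Let $I$ be the disjoint union
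of the $\Gamma$-sets $\Gamma/D_a$. We identify $a$ with the trivial coset in
$\Gamma/D_a$. Put
$$W=\bigoplus_a\Ind_{D_a}^{\Gamma}(k\oplus M_a)=\bigoplus_{i\in I}(k\oplus M_i),$$
where $\gamma\in\Gamma$ carries the $i$-th summand to the $\gamma i$-th. A point
of $W$ is written $w=(f_i,w_i)_{i\in I}$, so that the $f_i$ are linear functions
permuted by $\Gamma$. By Lemma~\ref{L:block}(2), the maps $\psi_a=b^a_z$ extend
uniquely to a family of surjections $\psi_i\colon M_i\to V$ permuted by $\Gamma$.

Let $\Phi_i$ be the space of maps $W\to V$ of the form $w\mapsto f_i\lambda(w_i)$
with $\lambda\in\Hom(M_i,V)$. The group $\Gamma$ acts on
$\Phi=\bigoplus_i\Phi_i$ by $(\gamma\phi)(w)=\gamma\phi(\gamma^{-1}w)$. It
permutes the elements $\tau_i=f_i\psi_i\in\Phi_i$, so
$$K=\bigoplus_{i\in I}\Fp\tau_i$$
is a $\Gamma$-stable subgroup of $\Phi$, and
$\Phi/K=\bigoplus_a\Ind_{D_a}^\Gamma(\Phi_a/\Fp\tau_a)$. Since
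$b^a_{gz}=b^a_g+\psi_a$, the cocycle $f_ab^a$ descends to a cocycle
$D_a\to\Phi_a/\Fp\tau_a$. By Shapiro's lemma there is a cocycle
$c\colon\Gamma\to\Phi/K$ such that, for every $a$, the $a$-component of
$c|_{D_a}$ is cohomologous to $f_ab^a$. After changing $c$ by a coboundary we may
assume that it is equal to $f_ab^a$. Define
$$G=\{(\phi,\gamma)\in\Phi\rtimes\Gamma:\ \phi\equiv c_\gamma\pmod K\}.$$
This is a finite group, an extension of $\Gamma$ by $K$. It acts on
$E=V\oplus W$, fixing the origin $o$, by
$$(\phi,\gamma)\cdot(u,w)=(\gamma u+\phi(\gamma w),\ \gamma w).$$
The projection $F_0\colon E\to W$ is equivariant, $G$ acting on $W$ through
$\Gamma$.

\begin{lemma}\label{L:fixed}
If a subgroup $A\subseteq G$ is not contained in $K$, then
$\dim E^A\leq\dim W^A$.
\end{lemma}
\begin{proof}
Let $D\neq 1$ be the image of $A$ in $\Gamma$ and $d=\dim V^D$. The nonempty
fibers of $E^A\to W^A=W^D$ are cosets of $V^D$. If $D$ is not a $p$-group, then
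$d=0$ by semiregularity and we are done. Let $D$ be a $p$-group. For $w\in W^D$
the map $\theta_w\colon(\phi,\gamma)\mapsto\phi(w)$ is a cocycle $A\to V$, and
the fiber over $w$ is nonempty exactly when $[\theta_w]=0$ in $H^1(A,V)$. We have
to show that this equation defines a set of codimension at least $d$ in $W^D$.

Let $a$ be one of the $n$ indices $(D,j)$. It is fixed by $D$, so $k\oplus M_a^D$
is a direct summand of $W^D$. For $(\phi,\gamma)\in A$, the $a$-component of
$\phi$ is $f_ab^a_g$ for a unique lift $g\in\widehat{D}$ of $\gamma$. The rule
$(\phi,\gamma)\mapsto g$ is a homomorphism $\rho_a\colon A\to\widehat{D}$, which
is surjective by Lemma~\ref{L:block}(1). Hence the inflation map
$\rho_a^*\colon H^1(\widehat{D},V)\to H^1(A,V)$ is injective. We have
$$[\theta_w]=f_a\,\rho_a^*\beta(w_a)+(\text{terms not involving }w_a).$$
Fix all coordinates except $w_a$, with $f_a\neq 0$. By Lemma~\ref{L:block}(3),
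the solutions $w_a\in M_a^D$ of $[\theta_w]=0$, if there are any, form an affine
subspace of codimension at least $d$. This proves the bound on the open set
$f_a\neq 0$. The subspace of $W^D$ on which all $n$ of the functions $f_a$ vanish
has codimension $n\geq d$.
\end{proof}

For $w\in W$ let $J(w)=\{i\in I: f_i=0\}$. Call $w$ \emph{good} if
\begin{enumerate}
\item[(G1)] $|J(w)|<n$;
\item[(G2)] the vectors $\psi_i(w_i)$, $i\in J(w)$, are linearly independent
over $k$;
\item[(G3)] the vectors $f_i\psi_i(w_i)$, $i\notin J(w)$, are linearly
independent over $\Fp$.
\end{enumerate}
The linear map $w\mapsto(f_i,\psi_i(w_i))_{i\in I}$ is onto $(k\oplus V)^I$. The
stratum $J(w)=J$ has codimension $|J|$. If $|J|<n$, then inside this stratum (G2)
fails in codimension at least $n-|J|+1$ and (G3) fails in codimension at least
$n$. So the points that are not good form a constructible set of codimension at
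least $n$.

Let $Z$ be the set of points $(u,w)\in E$ such that either $w$ is not good or the
stabilizer of $(u,w)$ is not contained in $K$. If $A\subseteq K$, then
$$\dim Z_A\leq\dim E-n=\dim W=\dim W^A.$$
For the other subgroups $A$ the inequality $\dim Z_A\leq\dim W^A$ follows from
Lemma~\ref{L:fixed}. Let $F$ and $X$ be given by Lemma~\ref{L:slice}. Thus $X$ is
a smooth irreducible $G$-variety of dimension $n$ passing through $o$. At every
point $e=(u,w)\neq o$ of $X$, the point $w$ is good and $G_e\subseteq K$. By
(G3),
\begin{equation}\label{E:stab}
G_e=\bigoplus_{i\in J(w)}\Fp\tau_i .
\end{equation}
No $f_i$ vanishes identically on $X$. Indeed, $|I|\geq n$, and otherwise $f_i$
and $n-1$ other functions $f_{i'}$ would vanish on a curve in $X$, contrary to
(G1). So a general point has trivial stabilizer, and $G$ acts faithfully on $X$.

\begin{lemma}\label{L:smooth}
The variety $X/G$ is smooth outside the image of $o$.
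\end{lemma}
\begin{proof}
Let $e=(u,w)\neq o$ be a point of $X$ and $J=J(w)$. The complete local ring of
$X/G$ at the image of $e$ is $(\widehat{\mathcal{O}}_{X,e})^{G_e}$ (compare
\cite{St3}, Lemma~2.3). By (G2), on an affine neighborhood $W^\circ$ of $w$ the
vectors $\psi_i(w_i)$, $i\in J$, together with some constant vectors form a basis
of $V$. Let $t_i$, $i\in J$, and $t'=(t'_1,\dots,t'_{n-|J|})$ be the coordinates
of a vector of $V$ in this moving basis. Then
$$R=k[V\times W^\circ]=k[W^\circ][t_i\ (i\in J),\ t'].$$
For $i\in J$, the element $\tau_i$ translates $t_i$ by $f_i$ and fixes the other
coordinates. By \eqref{E:stab},
$$R^{G_e}=k[W^\circ][t_i^p-f_i^{p-1}t_i\ (i\in J),\ t'],$$
and $R$ is free of rank $|G_e|$ over this ring.

Since $K$ acts trivially on $W$, the components of $F$ lie in $R^{G_e}$. Hence
$R/(F)$ is free of rank $|G_e|$ over $R^{G_e}/(F)$, and $e$ is the only point
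above its image. Completing, we find that $\widehat{\mathcal{O}}_{X,e}$ is free of
rank $|G_e|$ over a Noetherian local subring $T$ that consists of
$G_e$-invariants. The ring $T$ is regular by flat descent, and in particular
normal. As $G_e$ acts faithfully, $T$ and $(\widehat{\mathcal{O}}_{X,e})^{G_e}$
have the same field of fractions. Therefore they coincide.
\end{proof}

Now let $S=\widehat{\mathcal{O}}_{X,o}$. The ring $S^G$ is the completion of the
excellent local ring of $X/G$ at the image of $o$, so it is an isolated
singularity by Lemma~\ref{L:smooth}. If $g\in G$ lies in the inertia group of a
nonmaximal prime of $S$, then $g$ fixes a curve in $X$, and $g\in K$ by
\eqref{E:stab}. Conversely, $I_{\tau_i}\subseteq f_iS$, so each generator
$\tau_i$ of $K$ lies in the inertia group of a prime of height $1$. By
Lemma~\ref{L:pi1} the local fundamental group of $S^G$ is $G/K=\Gamma$. This
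completes the proof of Theorem~\ref{T:main}.

\section{The list of groups}\label{S:list}

A semiregular $\Gamma$-module may be replaced by its semisimplification. This
preserves the dimension and the equations $N_gV=0$, and gives a faithful
semiregular module for $\bG$. Conversely, a semiregular $\bG$-module is
semiregular for $\Gamma$. The perfect groups with such a module are known; see
also the earlier work \cite{GW}.

\begin{theorem}[\cite{FLT}, Theorem~4.1]\label{T:FLT}
A nontrivial finite perfect group $L$ with $O_p(L)=1$ has a semiregular
$kL$-module if and only if it is one of the perfect groups in cases \emph{(b)},
\emph{(c)}, \emph{(d)} of Theorem~\ref{T:list}.
\end{theorem}

\begin{proposition}\label{P:structure}
Let $V$ be a faithful semiregular $\bG$-module, and let $\Sigma$ be the set of
elements $x\in\bG$ of prime order such that $N_xV=0$. Then $\Sigma$ lies in a
normal subgroup $C\times L$ as in Theorem~\ref{T:list}. In cases \emph{(c)} and
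\emph{(d)}, the set $\Sigma$ contains no element of order $p$.
\end{proposition}
\begin{proof}
We begin with three observations.

(i) An abelian $p'$-subgroup acts faithfully on each of its eigenlines, so it is
cyclic. Hence for $\ell\neq p$ the Sylow $\ell$-subgroups are cyclic or
generalized quaternion.

(ii) If $x\in\Sigma$ normalizes a cyclic $p'$-subgroup $A$, then it centralizes
$A$. Indeed, $V|_A$ is a sum of faithful characters, and otherwise $x$ would
permute these without fixed points. Then $V$ would be a free
$k\langle x\rangle$-module, contrary to $N_xV=0$.

(iii) An involution in $\Sigma$ acts as $-1$. So it is central, and $p$ is odd.

The Fitting subgroup $F$ of $\bG$ is a $p'$-group. By (i), $F=F_1\times F_2$,
where $F_1$ is cyclic of odd order and $F_2$ is a cyclic or generalized
quaternion $2$-group. By (ii), $\Sigma$ centralizes $F_1$. Let $\Lambda$ be the
product of the components of $\bG$, that is, of its subnormal quasisimple
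subgroups. It commutes with $F$, and the centralizer of the generalized Fitting
subgroup $F\Lambda$ is contained in $F$.

\emph{Case 1}: $\Lambda=1$. If $\Sigma\subseteq F$, then $\Sigma$ generates a
cyclic normal subgroup $C$, and we are in case (a). Otherwise some $x\in\Sigma$
acts nontrivially on $F_2$. It has odd order by (iii), so $F_2$ is the quaternion
group $Q_8$, the order of $x$ is $3$, and $p$ is odd. The centralizer of $F_1$ in
$\bG$, taken modulo $F$, embeds in $\Out(Q_8)\simeq S_3$. The preimage of $A_3$
is $F\langle x\rangle=F_1\times SL(2,3)$. This subgroup is normal in $\bG$ and
contains $\Sigma$. The order of $F_1$ is prime to $3$, either because $p=3$ or by
(i). We are in case (b).

\emph{Case 2}: $\Lambda\neq 1$. Then $L=\Lambda$ is one of the groups of
Theorem~\ref{T:FLT}. By (i), $|F_1|$ is prime to $|L|$. Also $F_2=Z(L)$. This is
clear for $p=2$. For odd $p$, an element of order $4$ of $F_2$ and one of $L$
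would generate a noncyclic abelian group. Thus $F\Lambda=F_1\times L$.

Let $x\in\Sigma$. If $x$ is an involution, it lies in $F$ by (iii). Let $x$ have
odd order. It normalizes each component, as there are at most two. Suppose that
it induces an outer automorphism on one of them. Then this component is $SL(2,q)$
or $Sz(q)$ with $q$ a power of $p$, and $x$ acts as a conjugate of a field
automorphism (\cite{GLS}, Theorem~2.5.1 and Proposition~4.9.1). A nontrivial
field automorphism normalizes the split torus, which is cyclic of order $q-1$,
and does not centralize it. This contradicts (ii). So $x$ acts on $L$ as some
$y\in L$ does. Then $xy^{-1}$ centralizes $F_1\times L$ and lies in $F$. We have
shown that $\Sigma\subseteq F_1\times L$.

In case (c), $\Sigma$ has no element of order $p=2$ by (iii). In case (d),
suppose that $x\in\Sigma$ has order $3$. Then $x\in L=SL(2,r)$ and $(x-1)^2=0$ on
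$V$. The group $PSL(2,r)$ is a simple quotient of $PSL(2,\Z)=\Z/2*\Z/3$, so it is
generated by two elements of order $3$, and so is $L$. All subgroups of order $3$
of $L$ are conjugate. Hence the image of $kL$ in $\operatorname{End}(V)$ is
generated by two operators $\xi$, $\eta$ with $\xi^2=\eta^2=0$. If
$v\in\ker\xi$ is an eigenvector of $\xi\eta$, then $v$ and $\eta v$ span a
submodule. But a semiregular $L$-module has dimension at least $(r-1)/2\geq 3$,
because the Borel subgroup permutes the nontrivial characters of its subgroup of
order $r$ in orbits of this length. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:list}]
The set $\Sigma$ contains all elements of $\bG$ of prime order different from
$p$. If $V$ comes from a free action of $\Gamma$, then $\Sigma$ also contains the
nontrivial images of the elements of order $p$ of $\Gamma$. So both conditions
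are necessary by Theorems~\ref{T:main} and~\ref{T:free} and
Proposition~\ref{P:structure}.

Conversely, $L$ has a semiregular module $V_L$. In cases (a) and (b) take the one
given by an embedding $L\subset SL(2,k)$, and in cases (c) and (d) use
Theorem~\ref{T:FLT}. If $\chi$ is a faithful character of $C$, then
$\chi\otimes V_L$ is a semiregular module for $C\times L$, since $|C|$ and $|L|$
are coprime. Let $V$ be the induced module of $\bG$. Its restriction to
$C\times L$ is a sum of conjugates of $\chi\otimes V_L$, so $V$ is semiregular.
Now (1) follows from Theorem~\ref{T:main}. Under the assumption of (2), an
element $g\in\Gamma$ of order $p$ either acts trivially on $V$, or $p$ is odd and
$(g-1)^2V=0$. In both cases $N_g=(g-1)^{p-1}$ kills $V$, and
Theorem~\ref{T:free} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:dim2}]
By Dickson's theorem (\cite{Suzuki}, Chapter~3, Theorem~6.17), the groups $B$ of
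the corollary are exactly the finite irreducible subgroups of $SL(2,k)$ of order
divisible by $p$. Every subgroup of $SL(2,k)$ is semiregular on $k^2$, and so is
its product with a group of scalars of coprime order. Thus all the listed groups
occur, by Theorem~\ref{T:main}.

Conversely, let $\bG\subset GL(2,k)$ be semisimple and semiregular. If
$p\nmid|\bG|$, we get the first alternative. Otherwise $\bG$ is irreducible and
$B=k^*\bG\cap SL(2,k)$ is in Dickson's list. The subgroup $B_0$ generated by the
transvections of $B$ has index at most $2$ in $B$. It lies in $\bG$, because a
transvection $\lambda g$ with $\lambda\in k^*$, $g\in\bG$, is the $p$-part of
$g$. If $p$ is odd, then $B_0$ contains $Q_8$, so the Sylow $2$-subgroups of
$\bG$ are generalized quaternion and have determinant $1$. Hence $\det\bG$ has
odd order for every $p$, and each $g\in\bG$ can be written as $\lambda g_1$ with
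$g_1\in B$ and a scalar $\lambda$ of odd order. Since
$g^2=\lambda^2g_1^2$ and $g_1^2\in B_0$, both $\lambda$ and $g_1$ lie in $\bG$.
The elements $\pm g_1$ exhaust $B$, and $-1\in B_0$. Therefore $\bG=C\times B$
with $C$ a group of scalars of odd order. The orders of $C$ and $B$ are coprime
by observation (i).

The statements on free actions follow from Theorem~\ref{T:free}. For odd $p$
there are no Jordan blocks of size $p$ in dimension $2$. For $p=2$ the condition
is that involutions act trivially.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:odd}]
Let $V$ be a faithful semiregular $\bG$-module of odd dimension $n$. No element
of $\bG$ inverts a cyclic $p'$-subgroup of order greater than $2$, because it
would pair off the eigenspaces of this subgroup. This excludes generalized
quaternion subgroups for odd $p$ and all the groups in Theorem~\ref{T:FLT}. By
the proof of Proposition~\ref{P:structure}, the Fitting subgroup $F$ is cyclic,
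contains $\Sigma$, and is its own centralizer. So $\bG/F$ permutes the faithful
characters of $F$ freely, and its order divides $n$. If $V$ comes from a free
action, the inclusion $\Sigma\subseteq F$ shows that the elements of order $p$ of
$\Gamma$ have trivial image in $\bG$. For the converse, induce a faithful
character of the given cyclic subgroup to $\bG$, take enough copies to reach
dimension $n$, and apply Theorem~\ref{T:main} or Theorem~\ref{T:free}.
\end{proof}

\begin{remark}
For $n=3$, the dimension considered in \cite{St3} and \cite{SS}, the outcome is
as follows. If $p\neq 3$, the local fundamental groups are the extensions of the
tame three-dimensional groups of Zassenhaus, Vincent, and Wolf by arbitrary
$p$-groups, and all of them act freely. If $p=3$, there are in addition the
extensions by arbitrary $3$-groups of the nonabelian semidirect products
$\Z/m\rtimes\Z/3$ with $3\nmid m$.
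\end{remark}

\begin{thebibliography}{99}

\bibitem{Artin75}
M. Artin, \emph{Wildly ramified $\Z/2$ actions in dimension two}, Proc. Amer.
Math. Soc. \textbf{52} (1975), 60--64.

\bibitem{Artin77}
M. Artin, \emph{Coverings of the rational double points in characteristic $p$},
in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, Tokyo, 1977, 11--22.

\bibitem{Braun}
A. Braun, \emph{Finite groups, smooth invariants, and isolated quotient
singularities}, arXiv:2308.15593.

\bibitem{Broer}
A. Broer, \emph{On Chevalley-Shephard-Todd's theorem in positive characteristic},
arXiv:0709.0715.

\bibitem{Chen}
Y. Chen, \emph{The Kemper--Malle conjecture and isolated linear quotient
singularities}, arXiv:2610.29849.

\bibitem{FLT}
P. Fleischmann, W. Lempken, P.~H. Tiep, \emph{Finite $p'$-semiregular groups},
J. Algebra \textbf{188} (1997), 547--579.

\bibitem{GLS}
D. Gorenstein, R. Lyons, R. Solomon, \emph{The Classification of the Finite
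Simple Groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{SGA2}
A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, Amsterdam,
1968.

\bibitem{GW}
R. Guralnick, R. Wiegand, \emph{Galois groups and the multiplicative structure of
field extensions}, Trans. Amer. Math. Soc. \textbf{331} (1992), 563--584.

\bibitem{KW}
V. Kac, K. Watanabe, \emph{Finite linear groups whose ring of invariants is a
complete intersection}, Bull. Amer. Math. Soc. \textbf{6} (1982), 221--223.

\bibitem{KM}
G. Kemper, G. Malle, \emph{The finite irreducible linear groups with polynomial
ring of invariants}, Transform. Groups \textbf{2} (1997), 57--89.

\bibitem{LMM}
C. Liedtke, G. Martin, Y. Matsumoto, \emph{Linearly reductive quotient
singularities}, arXiv:2102.01067.

\bibitem{LMM2}
C. Liedtke, G. Martin, Y. Matsumoto, \emph{Torsors over the rational double
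points in characteristic $p$}, arXiv:2110.03650.

\bibitem{Liu}
Z. Liu, \emph{Local structure of finite morphisms from smooth varieties},
arXiv:2612.27890.

\bibitem{LS}
D. Lorenzini, S. Schr\"oer, \emph{Moderately ramified actions in positive
characteristic}, arXiv:1904.08371.

\bibitem{Raynaud}
M. Raynaud, \emph{Anneaux locaux hens\'eliens}, Lecture Notes in Math. 169,
Springer, Berlin, 1970.

\bibitem{Serre}
J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en
caract\'eristique $p$}, in: Symposium Internacional de Topolog\'{\i}a Algebraica,
Mexico, 1958, 24--53.

\bibitem{SS}
V. Shchigolev, D. Stepanov, \emph{Three-dimensional isolated quotient
singularities in even characteristic}, arXiv:1611.07953.

\bibitem{St}
D.~A. Stepanov, \emph{Gorenstein isolated quotient singularities over
$\mathbb{C}$}, arXiv:1012.3149.

\bibitem{St3}
D.~A. Stepanov, \emph{Three-dimensional isolated quotient singularities in odd
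characteristic}, arXiv:1210.8006.

\bibitem{Suzuki}
M. Suzuki, \emph{Group Theory I}, Springer, Berlin, 1982.

\bibitem{Wolf}
J.~A. Wolf, \emph{Spaces of Constant Curvature}, 6th ed., AMS Chelsea,
Providence, 2011.

\end{thebibliography}
\end{document}
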